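\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{Classification of infinite-dimensional simple linearly compact $n$-Lie algebras in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\p{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\maketitle

\begin{abstract}
We classify infinite-dimensional simple linearly compact $n$-Lie algebras, $n>2$, over an algebraically closed field of characteristic $p>2$, for all pairs $(n,p)\neq(3,3)$. The list consists of the divided power analogues of the three algebras known in characteristic $0$, twisted Jacobian algebras, and one exceptional $4$-Lie algebra in characteristic $3$. For $(n,p)=(3,3)$ we construct a second exceptional algebra out of densities and closed $2$-forms in three variables. The proof is based on the fact that the characteristic variety of the coadjoint module consists of decomposable forms. It uses no classification of Lie algebras or superalgebras.
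\end{abstract}

\section*{Introduction}

An $n$-Lie algebra is a vector space $\fg$ with an alternating $n$-linear bracket, such that for every $a=a_1\wedge\dots\wedge a_{n-1}$ the operator
$$D_a:\ x\mapsto[a_1,\dots,a_{n-1},x]$$
is a derivation of the bracket. This condition is the Filippov-Jacobi identity \cite{F}. The basic examples live on a commutative algebra with commuting derivations $\p_i$:
\begin{equation}\label{JW}
\Jac(f_1,\dots,f_n)=\det(\p_if_j)_{i,j=1}^n,\qquad
\Wr(f_1,\dots,f_n)=\det\begin{pmatrix}f_1&\dots&f_n\\ \p_1f_1&\dots&\p_1f_n\\ \hdotsfor{3}\\ \p_{n-1}f_1&\dots&\p_{n-1}f_n\end{pmatrix}.
\end{equation}

In characteristic $0$ simple $n$-Lie algebras with $n>2$ are scarce. Ling \cite{L} showed that over an algebraically closed field the vector product algebra is the only finite-dimensional one. Cantarini and Kac \cite{CK} showed that there are just three infinite-dimensional linearly compact ones, denoted by $S^n$, $W^n$ and $SW^n$. In particular, nothing exceptional occurs. For recent work on constructions and embeddings of simple $n$-Lie algebras see \cite{M}, \cite{COT}, \cite{CCOT}.

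In characteristic $p$ the literature consists mainly of constructions, see \cite{P1}, \cite{P2}, \cite{BW}. Dzhumadil'daev \cite{D2} found that some higher order Wronskians satisfy the Filippov-Jacobi identity when $p=2$ or $3$, which suggests that small primes behave differently. The proof in \cite{CK} goes through the classification of simple linearly compact Lie superalgebras, and this tool is not available in characteristic $p$. In characteristic $3$ even the simple Lie algebras have not been classified.

Throughout the paper $n>2$, and $\F$ is an algebraically closed field of characteristic $p>2$. Let $\O(m)$ be the algebra of formal series in the divided power monomials $x_1^{(a_1)}\cdots x_m^{(a_m)}$, with $\p_ix_i^{(a)}=x_i^{(a-1)}$. For $N=(N_1,\dots,N_m)$, $N_i\in\{1,2,\dots,\infty\}$, let $\O(m;N)$ be the subalgebra of series involving only monomials with $a_i<p^{N_i}$. Our main result is the following.

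\begin{theorem}\label{th1}
(a) Let $(n,p)\neq(3,3)$. Any infinite-dimensional simple linearly compact $n$-Lie algebra over $\F$ is isomorphic to one of the following, where $N$ has at least one infinite entry:
\begin{itemize}
\item[(i)] $S^n(N)=\O(n;N)/\F1$ with the bracket $\Jac$;
\item[(ii)] $S^n(N;l)=\O(n;N)$, where $N_l<\infty$, with the bracket obtained from $\Jac$ by replacing $\p_l$ with $\p_l+1$;
\item[(iii)] $W^n(N)=\O(n-1;N)$ with the bracket $\Wr$;
\item[(iv)] $SW^n=\O(1)^{n-1}$ with the bracket $\sum_i(-1)^{n-i}\det(f_1,\dots,\widehat{f_i},\dots,f_n)\,\p f_i$;
\item[(v)] for $n=4$, $p=3$, the space $F^4$ of all series
$$a(x)+b(x)z+c(x)y+c'(x)z^{(2)},\qquad a,b,c\in\O(1),$$
in three variables $x,y,z$, with the bracket $\Wr$.
\end{itemize}
(b) For all $n>2$ and $p>2$ these are simple $n$-Lie algebras. Two of them are isomorphic only if they differ by a renumbering of the variables.
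\end{theorem}

As usual, a linearly compact space is a topological product of finite-dimensional discrete spaces, the bracket is assumed to be continuous, and simplicity refers to closed ideals.

The algebra $F^4$ has no counterpart in characteristic $0$. The pair $(3,3)$, excluded in (a), carries another algebra of this kind.

\begin{theorem}\label{th2}
Let $p=3$. Let $Y^3$ be the direct sum of $\O(3)$, with elements $f,g,h$, and of the space of divergence free vectors in $\O(3)^3$, with elements $u,v,w$. The formulas
\begin{align*}
[f,g,h]&=f\,\nabla g\times\nabla h+g\,\nabla h\times\nabla f+h\,\nabla f\times\nabla g, &
[f,g,u]&=(g\nabla f-f\nabla g)\cdot u,\\
[f,u,v]&=\curl(f\,v\times u), & [u,v,w]&=-\det(u,v,w)
\end{align*}
make $Y^3$ a simple linearly compact $3$-Lie algebra. It is not isomorphic to any of the algebras in Theorem \ref{th1}.
\end{theorem}

Thus, in odd characteristic, the series (i)--(iv) exhaust the infinite-dimensional simple linearly compact $n$-Lie algebras if and only if $(n,p)\ne(3,3),(4,3)$. We do not complete the classification for $(n,p)=(3,3)$. Characteristic $2$, superalgebras and finite-dimensional algebras are not treated here.

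The proof of Theorem \ref{th1} starts from the Lie algebra $L$, spanned by the $D_a$, acting on the continuous dual $\fg^*$. Since $\fg^*$ is infinite-dimensional, it has a non-zero characteristic variety, in the sense familiar from $D$-modules. A point $\omega$ of this variety is an $(n-1)$-form on $\fg$, and it has two properties:
\begin{itemize}
\item[(C1)] $\omega$ is decomposable;
\item[(C2)] $D_a$ maps $\fg$ onto $\fg$ whenever $\omega(a)\neq0$.
\end{itemize}
Property (C1) reduces the Filippov-Jacobi identity to two problems of linear algebra, one about $2$-forms and one about quadratic forms. Each has one extra solution when $p=3$. These are responsible for $Y^3$ and $F^4$, respectively. As a result, for $(n,p)\ne(3,3)$ we realize $\fg$ by series in $1$, $n-1$ or $n$ variables. Property (C2) then allows us to divide one inner derivation by another. The quotients are multiplication operators, from which we recover the algebra $\O(m;N)$.

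Several ideas are borrowed. That the Filippov-Jacobi identity forces decomposability was discovered for Nambu-Poisson tensors \cite{AG}, \cite{G}. Realization by coinduced modules goes back to \cite{GS}, \cite{B}. Lemma \ref{divided} extends a theorem of Wilson \cite{W} to infinite heights. The inner derivations of $Y^3$ are modelled on Skryabin's Lie algebra $Y$ \cite{Sk}, and the linear algebra behind $F^4$ is that of Frank's Lie algebra \cite{Fr}. This explains our notation, but we use no results about these Lie algebras.

\section{Preliminaries on $n$-Lie algebras}

Let $\fg$ be an infinite-dimensional simple linearly compact $n$-Lie algebra, and let $L$ be the span of the operators $D_a$, $a\in\Lambda^{n-1}\fg$. The Filippov-Jacobi identity gives
\begin{gather}
[D_a,D_b]=D_{D_ab}=-D_{D_ba},\label{R1}\\
D_{c\wedge[b_1,\dots,b_n]}=\sum_i(-1)^{n-i}D_{b_1\wedge\dots\widehat{b_i}\dots\wedge b_n}D_{c\wedge b_i},\qquad c\in\Lambda^{n-2}\fg.\label{R2}
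\end{gather}
For the second formula, apply the derivation $D_{c\wedge x}$ to $[b_1,\dots,b_n]$ and regard the result as a function of $x$.

Continuous alternating $k$-forms on $\fg$ are the elements of $\Lambda^k\fg^*$. The support of such a form is the annihilator of its kernel; it is finite-dimensional. For $\alpha\in\fg^*$ let $\mu_\alpha\in\Lambda^n\fg^*$ be the composition of $\alpha$ with the bracket. Its support is $L\alpha$, so $\dim L\alpha<\infty$. By simplicity $\fg^*$ is an irreducible $L$-module, and the $L$-map $\alpha\mapsto\mu_\alpha$ is injective.

\begin{lemma}\label{codim1}
If $0\neq\varphi\in\fg^*$ and $\ker\varphi$ is a subalgebra, then $\mu_\varphi$ is decomposable and is divisible by $\varphi$.
\end{lemma}
{\bf Proof.} We have $\mu_\varphi=\pm\varphi\wedge\zeta$, where $\zeta(a)$ is the scalar by which $D_a$, $a\in\Lambda^{n-1}\ker\varphi$, acts on $\fg/\ker\varphi$. Below all elements are taken in $\ker\varphi$. By (\ref{R1}) and (\ref{R2}),
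$$\zeta(D_ab)=0,\qquad [b_1,\dots,b_n]\equiv\sum_i(-1)^{n-i}\zeta(b_1,\dots,\widehat{b_i},\dots,b_n)\,b_i \mod\ker\zeta .$$
Choose $a=a_1\wedge\dots\wedge a_{n-1}$ with $\zeta(a)=1$. Let $\hat a_i$ be $a$ with $a_i$ omitted, and let $C=\{x\mid\zeta(\hat a_i\wedge x)=0\text{ for all }i\}$, a complement to the span of the $a_i$. The operator $D_a$ kills the $a_i$ and is the identity on $C$ modulo $\ker\zeta$. As $p\neq2$, it follows that $\zeta$ vanishes on products of $n-3$ of the $a_i$ with two elements of $C$.

Hence, for $y\in C$, the operator $D_{\hat a_i\wedge y}$ maps $C$ to $\ker\zeta$. It also sends $a_i$ to $\pm y$ and kills the other $a_j$. Applying it to $a_i\wedge z$, we get $\zeta(y\wedge z)=0$ for every product $z$ of $n-2$ factors taken from $C$ and from the $a_j$, $j\ne i$. Any product of $n-2$ factors omits some $a_i$. So $C=\ker\zeta$, and $\zeta$ is decomposable. \hfill$\Box$

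\medskip
We recall some facts on divided powers, see \cite{St}. Every $f\in\O(m)$ with $f(0)=0$ has divided powers $f^{(k)}$. Any $m$ such elements with independent differentials at $0$ can be taken as new variables, and this does not change the Lie algebra of special derivations $\sum f_i\p_i$. Closed differential forms of positive degree over $\O(m)$ are exact. We filter $\O(m)$ by the order of vanishing at $0$, so that $\gr$ denotes the span of the leading terms.

Let $P\subset L$ be a subalgebra of finite codimension $m$, and $V$ a finite-dimensional $P$-module. Then $\Hom_{U(P)}(U(L),\F)\cong\O(m)$, where $L$ acts by special derivations $\sigma(D)$, and $D\mapsto\sigma(D)(0)$ identifies $L/P$ with the tangent space at $0$. The coinduced module $\Hom_{U(P)}(U(L),V)$ is a free $\O(m)$-module with fibre $V$, on which $D$ acts as $\sigma(D)$ plus a matrix. Coinduction commutes with tensor operations. An $L$-map into a coinduced module is the same thing as a $P$-map into $V$, namely its value at $0$. In particular, a non-zero continuous $P$-map $\fg\to V$ gives a closed embedding of $\fg$ into the coinduced module.

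\begin{lemma}\label{divided}
Let $A\subset\O(m)$ be a closed unital subalgebra which contains the $x_i$ and is stable under the $\p_i$. Then $A=\O(m;N)$ in suitable variables.
\end{lemma}
{\bf Proof.} We use repeatedly the following remark: if all $\p_if$ lie in $\O(m;N)$, then modulo $\O(m;N)$ the series $f$ is a linear combination of the $x_l^{(p^{N_l})}$ with $N_l<\infty$.

The linear forms $x$ with $x^{(p^k)}\in\gr A$, $k=0,1,\dots$, constitute a flag. Choose variables adapted to it, and let $N_i$ be the least $k$ with $x_i^{(p^k)}\notin\gr A$. Then $\gr A$ contains all monomials of $\O(m;N)$. It contains nothing else, by the remark applied to a counterexample of least degree.

Let $C_s=\{z\in A\mid z(0)=0,\ z^{(p^j)}\in A\text{ for }j\leq s\}$. These are subspaces, and $z\mapsto z^{(p^s)}$ is additive on $C_{s-1}$ modulo $A$. We show by induction on $s$ that $C_s$ contains an element with leading term $x_i^{(p^k)}$ whenever $k+s<N_i$. This is clear for $s=0$.

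Let $z\in C_{s-1}$ have this leading term. The derivatives of $z^{(p^s)}$ lie in $A$, and its leading term lies in $\gr A$. So either $z\in C_s$, or modulo $A$ the leading term of $z^{(p^s)}$ is a combination of the $x_l^{(p^{N_l})}$ with $N_l>k+s$. By induction we can cancel it by adding to $z$ an element of $C_{s-1}$ whose leading term is a combination of the $x_l^{(p^{N_l-s})}$. This does not affect the leading term of $z$, and after finitely many steps $z\in C_s$.

No correction is needed once $s$ exceeds all finite $N_l$. Taking $k=0$, we obtain variables in which $A\supset\O(m;N)$. The two algebras have the same $\gr$, so they coincide. \hfill$\Box$

\medskip
Let $U$ be a finite-dimensional space. For $\alpha\in U^*$ denote by $\p_\alpha$ the corresponding derivation of $S(U)$.

\begin{lemma}\label{quadratic}
Let $0\neq\mathcal N\subset S^2U$ be a subspace, stable under the operators $(\p_\alpha q)\p_\beta-(\p_\beta q)\p_\alpha$ for all $q\in\mathcal N$, $\alpha,\beta\in U^*$. Then one of the following holds:
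\begin{itemize}
\item[(a)] $\dim\mathcal N=1$;
\item[(b)] $\mathcal N\subset xU$ for some $x\in U$;
\item[(c)] $\mathcal N=S^2U_0$ for a subspace $U_0\subset U$;
\item[(d)] $p=3$, and $\mathcal N$ is spanned by $x^2$, $xz$, $xy+z^2$ for some independent $x,y,z$.
\end{itemize}
\end{lemma}
{\bf Proof.} Note that if $q\in\mathcal N$ and $\p_\gamma q=0$, then $v\p_\gamma$ preserves $\mathcal N$ for every $v$ in the support of $q$. Assume that $\dim\mathcal N>1$.

First, $\mathcal N$ contains a non-zero square. Suppose not, and let $q\in\mathcal N$ have minimal positive rank. If all elements of $\mathcal N$ are supported on the support of $q$, then a pencil through $q$ contains a form of smaller rank, a contradiction. Otherwise $v=\p_\gamma q'\neq0$ for some $q'\in\mathcal N$ and some $\gamma$ with $\p_\gamma q=0$. Then $xv,yv\in\mathcal N$ for independent $x,y$ in the support of $q$. If $v\in\langle x,y\rangle$, then $v^2\in\mathcal N$. If not, take $\beta\perp x,v$ with $\beta(y)=1$; then $v^2=v\p_\beta(yv)\in\mathcal N$. This is again a contradiction.

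Let $x^2\in\mathcal N$, $x\ne0$, and put $U_1=\{v\mid xv\in\mathcal N\}$. Then $\p_\beta\mathcal N\subset U_1$ for $\beta\perp x$. Suppose that also $y^2\in\mathcal N$ with $y\notin\F x$. The set $U_0=\{z\mid z^2\in\mathcal N\}$ is a subspace and $S^2U_0\subset\mathcal N$, since $z\p_\beta(z'^2)=2\beta(z')zz'$ for $\beta\perp z$. If $v\in U_1$ and $v\notin\langle x,y\rangle$, then $2v^2=(v\p_\beta)^2y^2\in\mathcal N$ for a suitable $\beta\perp x,v$. So $\p_\beta\mathcal N\subset U_0$ for $\beta\perp x$, and likewise for $\beta\perp y$. This gives (c).

It remains to consider the case where $x^2$ is the only square up to a scalar, and some $q\in\mathcal N$ is not in $xU$. Then $U_1\neq\F x$. For $v\in U_1\setminus\F x$ and $\beta\perp x,v$ we have $v^2\p_\beta^2q\in\mathcal N$, hence $\p_\beta^2q=0$. So $q$ modulo $x$ is divisible by every such $v$, which forces $U_1=\langle x,z\rangle$. It follows that $\mathcal N=\langle x^2,xz,q\rangle$, where we may take $q=xy+z^2$, $y\notin U_1$. The operator $x\p_x-z\p_z$, which comes from $xz$, sends $q$ to $q-3z^2$. Hence $p=3$. \hfill$\Box$

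\section{The main construction}

Let $Z\neq0$ be a finite-dimensional subspace of $\fg^*$. The finite-dimensional spaces $M_k=Z+LZ+\dots+L^kZ$ exhaust $\fg^*$, and $\gr M=\bigoplus M_k/M_{k-1}$ is an $S(L)$-module generated by $Z$. We call a non-zero linear form $\omega$ on $L$ {\em characteristic} if it is a zero of the annihilator of $\gr M$. This does not depend on $Z$, since any two such filtrations differ by a bounded shift. We write $\omega(a)=\omega(D_a)$.

\begin{proposition}\label{char}
Characteristic forms exist. Any characteristic form $\omega$ has the following properties:
\begin{itemize}
\item[(a)] it vanishes on the stabilizer of every non-zero finite-dimensional subspace of $\fg^*$;
\item[(b)] it is a decomposable element of $\Lambda^{n-1}\fg^*$;
\item[(c)] if $\omega(D)\neq0$, then $D$ has no non-zero finite-dimensional invariant subspace in $\fg^*$, and therefore $D\fg=\fg$.
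\end{itemize}
\end{proposition}
{\bf Proof.} The stabilizer $P$ of $Z$ preserves each $M_k$, so it kills $\gr M$. This proves (a). Moreover, $P$ contains $D_a$ whenever $a$ has a factor in the open subspace $(LZ)^\perp$. So $\omega$ is continuous, and $\gr M$ is a finitely generated module over the polynomial ring $S(L/P)$. It is infinite-dimensional, hence its annihilator has a non-trivial zero.

By (\ref{R2}), $\sum_i(-1)^i\omega(b_1,\dots,\widehat{b_i},\dots,b_n)\,\omega(c\wedge b_i)=0$. These are the Pl\"ucker relations, so (b) holds.

If $T\subset\fg^*$ is finite-dimensional and $D$-invariant, then so is $LT$. Hence the sum of all such $T$ is an $L$-submodule. If it is non-zero, then a non-zero polynomial in $D$ kills $Z$. So a power of $D$ kills $\gr M$, and $\omega(D)=0$. This proves (c). \hfill$\Box$

\medskip
Fix a characteristic form $\omega$. From now on $Z$ denotes its support and $K=Z^\perp$, a subspace of codimension $n-1$. By (\ref{R1}), $\omega(D_ab)=-\omega(D_ba)$. If $a$ has two factors in $K$, the right-hand side vanishes for all $b$. Then $D_a\omega=0$, and so $D_aK\subset K$. In other words, {\em a bracket with three factors in $K$ lies in $K$}.

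For $\beta\in Z$ choose $\check\beta\in\Lambda^{n-2}\fg$ with $\omega(\check\beta\wedge x)=\beta(x)$ for all $x$. Define $2$-forms on $K$ by
$$B_{\alpha\beta}(k,k')=\alpha([\check\beta,k,k']),\qquad\alpha,\beta\in Z .$$
They do not depend on the choice of $\check\beta$. The relation $\omega(D_ab)=-\omega(D_ba)$ for $a=\check\alpha\wedge k$, $b=\check\beta\wedge k'$ says that $B_{\alpha\beta}=B_{\beta\alpha}$. Splitting $\fg$ as $K$ plus a complement, we also find
\begin{equation}\label{wedge}
\alpha\wedge\mu_\alpha=\pm B_{\alpha\alpha}\wedge\omega .
\end{equation}
Thus, for $0\ne\alpha\in Z$, the hyperplane $\ker\alpha$ is a subalgebra if and only if $B_{\alpha\alpha}=0$.

\begin{lemma}\label{planes}
Let $(n,p)\neq(3,3)$, and suppose that $B_{\alpha\alpha}\neq0$ for all non-zero $\alpha\in Z$. Then there is $\gamma\in K^*$ such that $B_{\alpha\beta}=\gamma\wedge Q_{\alpha\beta}$ for all $\alpha,\beta$. If $\alpha,\beta$ are independent, then $Q_{\alpha\alpha},Q_{\alpha\beta},Q_{\beta\beta}$ are independent modulo $\gamma$.
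\end{lemma}
{\bf Proof.} Take a basis $\alpha_i$ of $Z$ and dual vectors $e_i\in\fg$. Put $\Pi=\langle\alpha_1,\alpha_2\rangle$, $B_{ij}=B_{\alpha_i\alpha_j}$ and $e'=e_3\wedge\dots\wedge e_{n-1}$. Rescaling $\omega$, we may assume that $\omega(e'\wedge e_1\wedge e_2)=1$. The bracket $[e',x,y,z]$ makes $\fg$ a $3$-Lie algebra, with $K$ as a subalgebra. For $k,k'\in K$ the operator $D_{e'\wedge k\wedge k'}$ acts on $\fg/K=Z^*$. It kills $e_3,\dots,e_{n-1}$, and sends $e_1$ to $B_{\cdot\,\alpha_2}(k,k')$ and $e_2$ to $-B_{\cdot\,\alpha_1}(k,k')$.

By (\ref{R1}) these operators span a subalgebra of $sl(\Pi)$. It has no common eigenvector, by our assumption, so it is all of $sl(\Pi)$. Hence
\begin{equation}\label{indep}
B_{11},\ B_{12},\ B_{22}\ \text{ are linearly independent.}
\end{equation}
For $\zeta\in K^*$ let $\nu(\zeta)=-\zeta([e',\cdot,\cdot,\cdot])\in\Lambda^3K^*$. Identity (\ref{R2}) for our $3$-Lie algebra, applied to $e_1$ and $e_2$, reads
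\begin{equation}\label{nu}
\nu(i_kB_{\alpha\beta})=B_{\alpha\alpha_1}\wedge i_kB_{\alpha_2\beta}-B_{\alpha\alpha_2}\wedge i_kB_{\alpha_1\beta},\qquad k\in K,\ \alpha\in Z,\ \beta\in\Pi .
\end{equation}
We refer to the case $\alpha=\alpha_i$, $\beta=\alpha_j$ as $(ij)$.

The quotient of $K$ by the common kernel of $B_{11},B_{12},B_{22}$ is finite-dimensional, so on it $B_{\alpha\alpha}$ is degenerate for some non-zero $\alpha\in\Pi$. Choose the basis so that $\alpha=\alpha_1$. Then there is $k\in\ker B_{11}$ with $i_kB_{12}\neq0$ or $i_kB_{22}\neq0$. In the first case $(11)$ gives $B_{11}\wedge i_kB_{12}=0$. If the first case fails, $(12)$ gives $B_{11}\wedge i_kB_{22}=0$. Either way $B_{11}=\theta\wedge\theta'$ is decomposable.

Now $(11)$, for all $k\in\ker B_{11}$, shows that $B_{12}=\theta\wedge\eta+\theta'\wedge\eta'$. For arbitrary $k$ it then gives
\begin{equation}\label{two}
\nu(\zeta)=-2B_{12}\wedge\zeta\quad\text{for }\zeta\in\langle\theta,\theta'\rangle .
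\end{equation}

Suppose that $\eta,\eta'$ are independent modulo $\theta,\theta'$. Choose $k\in\ker B_{11}$ with $i_kB_{12}=\theta$. Then $(21)$ and (\ref{two}) give $3B_{12}\wedge\theta=0$. So $p=3$, and hence $n\geq4$. Applying $(11)$ to the plane $\langle\alpha_1,\alpha_3\rangle$, we can write $B_{13}=\theta\wedge\lambda+\theta'\wedge\lambda'$. For $k\in\ker B_{11}$, relations $(31)$ and (\ref{two}) give
$$B_{12}\wedge i_kB_{13}=B_{13}\wedge i_kB_{12}.$$
This means that $\eta\lambda'=\eta'\lambda$ as polynomials on $\ker B_{11}$. So there $(\lambda,\lambda')$ is proportional to $(\eta,\eta')$, that is, $B_{13}\in\langle B_{11},B_{12}\rangle$. This contradicts (\ref{indep}) for a suitable plane containing $\alpha_1$.

Therefore, changing $\theta,\theta'$, we have $B_{12}=\theta\wedge\eta$, and $\eta\notin\langle\theta,\theta'\rangle$ by (\ref{indep}). Take $k$ with $\theta(k)=\eta(k)=0$, $\theta'(k)=1$. Then $(21)$ gives $B_{22}\wedge\theta=0$. Thus $\gamma=\theta$ divides $B_{11},B_{12},B_{22}$.

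Since $\Pi$ was arbitrary, $B_{\alpha\alpha}\wedge B_{\beta\beta}=0$ for all $\alpha,\beta\in Z$. So $B_{\beta\beta}\wedge\gamma\wedge q=0$ for three linear forms $q$ which are independent modulo $\gamma$. This implies $B_{\beta\beta}\wedge\gamma=0$. \hfill$\Box$

\section{Proof of Theorem \ref{th2}}

Let $p=3$. The bracket of $Y^3$ is obviously alternating. Put $\eta=g\nabla f-f\nabla g$. Since $2=-1$, we have
\begin{equation}\label{fgh}
[f,g,h]=\curl(h\eta).
\end{equation}
For $w,\xi\in\O(3)^3$ define operators on $Y^3$ by
$$L_wf=w\cdot\nabla f-f\dv w,\quad L_wu=\curl(u\times w),\qquad R_\xi f=\curl(f\xi),\quad R_\xi u=\xi\cdot u .$$
Then $D_{f\wedge u}=L_{fu}$, $D_{u\wedge v}=R_{v\times u}$ and $D_{f\wedge g}=R_\eta$. So we must show that all $L_w$ and $R_\xi$ are derivations.

The operator $L_w$ is the Lie derivative, if $f$ is viewed as a density of weight $-1$ and $u$ as a closed $2$-form. Weights of densities matter only modulo $3$. Hence $\eta$ and $v\times u$ are $1$-forms with values in densities of weight $1$, while $\eta\cdot u$ and $\det(u,v,w)$ are densities of weight $-1$. By (\ref{fgh}) all four brackets are therefore natural operations, and $L_w$ is a derivation.

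Let $R=R_\xi$. There are four cases to check.

1) Since $(\xi\cdot u)\,v\times w+\text{cycl.}=\det(u,v,w)\,\xi$, we have
$$[Ru,v,w]+\text{cycl.}=-\curl(\det(u,v,w)\,\xi)=R[u,v,w].$$

2) Put $s=(\xi\cdot u)(v\cdot\nabla f)-(\xi\cdot v)(u\cdot\nabla f)$ and $t=f\,\xi\cdot((u\cdot\nabla)v-(v\cdot\nabla)u)$. Then
\begin{gather*}
R[f,u,v]=-s+t,\qquad [Rf,u,v]=s-f\curl\xi\cdot(u\times v),\\
[f,Ru,v]+[f,u,Rv]=s+f\curl\xi\cdot(u\times v)+t,
\end{gather*}
and $-s=2s$.

3) We have $fRg-gRf=-\eta\times\xi$. By (\ref{fgh}),
$$[Rf,g,u]+[f,Rg,u]+[f,g,Ru]=\curl\big(-u\times(\eta\times\xi)+(\xi\cdot u)\eta\big)=\curl((\eta\cdot u)\xi)=R[f,g,u].$$

4) In the sum $[f,g,Rh]+\text{cycl.}$ the terms with $\curl\xi$ cancel. What remains is
$$\xi\cdot(\eta\times\nabla h+\text{cycl.})=-2\,\xi\cdot[f,g,h]=R[f,g,h].$$

Thus $Y^3$ is a $3$-Lie algebra. All $L_w$ and $R_\xi$ lie in $L$, because $D_{1\wedge f}=R_{-\nabla f}$ and $D_{x_i\wedge f}=R_{2f\nabla x_i-\nabla(x_if)}$.

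Assign degree $2k$ to a homogeneous $f$ of degree $k$, and degree $2k+1$ to a homogeneous $u$ of degree $k$. The bracket is then homogeneous. If $I\neq0$ is a closed ideal, then applying $L_w$ and $R_\xi$ with constant $w,\xi$ we get $1\in\gr I$. The elements $L_w1=-\dv w$ and $R_\xi1=\curl\xi$ span $Y^3$, so $I=Y^3$.

Finally, let $\omega$ be a characteristic form of $Y^3$, and let $\varphi(f+u)=f(0)$. The stabilizer of $\F\varphi$ contains all $L_w$, $R_\xi$ with $w(0)=\xi(0)=0$. For constant $\xi$ we have $R_\xi^3=0$. By Proposition \ref{char}, up to the action of $SL_3$ we get $\omega(R_\xi)=0$ and $\omega(L_w)=w_3(0)$. That is, $\omega=\varphi\wedge\alpha$ with $\alpha(f+u)=u_3(0)$. We may take $\check\alpha=1$, and then
$$B_{\alpha\alpha}(f+u,g+v)=\Big(\p_1f\,\p_2g-\p_2f\,\p_1g+\sum_{i=1,2}(u_i\p_iv_3-v_i\p_iu_3)\Big)(0).$$
This form has rank $6$. For the algebras in Theorem \ref{th1} all $B_{\alpha\alpha}$ have rank at most $2$, by Lemma \ref{Blist} below. So $Y^3$ is not one of them. \hfill$\Box$

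\section{Classification of transitive realizations}

\begin{theorem}\label{real}
Let $(n,p)\neq(3,3)$. Then either $\fg\cong SW^n$, or $\fg$ has one of the following realizations, where $u$ is an invertible series.
\begin{itemize}
\item[(S)] $\fg=\tilde\fg/\F1$, where $\tilde\fg\ni1$ is a closed subalgebra of $\O(n)$ with the bracket $u\Jac$, and $\gr\tilde\fg$ contains all polynomials of degree $\leq2$.
\item[(W)] $\fg$ is a closed subalgebra of $\O(n-1)$ with the bracket $u\Wr$, and $\gr\fg$ contains all polynomials of degree $\leq2$.
\item[(F)] $n=4$, $p=3$, $\fg$ is a closed subalgebra of $\O(3)$ with the bracket $u\Wr$, and $\gr\fg$ in degrees $\leq2$ is spanned by $1,x,y,z,x^{(2)},xz,xy+z^{(2)}$.
\end{itemize}
\end{theorem}
{\bf Proof. Case 1: $\fg$ has a closed subalgebra $\ker\varphi$ of codimension $1$.}
By Lemma \ref{codim1}, $L\varphi$ is $n$-dimensional and contains $\varphi$. Let $K_0=(L\varphi)^\perp$, and let $P$ be the stabilizer of $\F\varphi$. It preserves $K_0$, and it contains $D_{c\wedge k}$ for $k\in K_0$. The space $U=\ker\varphi/K_0$ has dimension $n-1$, and is dual to $L/P$ via $\varphi(Dx)$.

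For $k\in K_0$ the formula $H_k(D,D')=\varphi(DD'k)$ defines a symmetric form on $L/P$, that is, an element of $S^2U$. We have $D'k\equiv H_k(\cdot,D')$ modulo $K_0$. Let $\mathcal N=\{H_k\mid k\in K_0\}$.

Choose $e$ with $\varphi(e)=1$. For $c\in\Lambda^{n-3}\ker\varphi$ and $k\in K_0$, the operator $D_{e\wedge c\wedge k}$ kills $\varphi$, hence commutes with the map $k'\mapsto H_{k'}$. It acts on $U$ by $x\mapsto-H_k(\cdot,D_{e\wedge c\wedge x})$. The forms $\mu_\varphi(e,c,\cdot,\cdot)$ span $\Lambda^2U^*$, so $\mathcal N$ satisfies the hypothesis of Lemma \ref{quadratic}.

The support of $\mathcal N$ is all of $U$. Indeed, if $D$ lies in the radical of all $H_k$, then $\mu_{D\varphi}$ vanishes on $K_0$. So it is a multiple of $\mu_\varphi$, and $D\in P$. We now go through the cases of Lemma \ref{quadratic}.

In case (a), $\mathcal N=\F q$ with $q$ non-degenerate. Let $H_k=0$. Then $\varphi(DD'D''k)$ is a symmetric trilinear form on $L/P$, all of whose contractions lie in $\F q$. Such a form is zero, as $q$ has rank $\geq2$. Hence $\{k\in K_0\mid H_k=0\}$ is a closed ideal, and $\dim\fg=n+1$. This is impossible.

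In cases (c) and (d), embed $\fg$ in the module $\E$ coinduced from $\fg/\ker\varphi$. It is free of rank $1$ over $\O(n-1)$. The $1$-jets at $0$ identify $\fg/K_0$ with the space of all $1$-jets, and $H_k$ is the Hessian of $k$. The Wronskian of $n$ elements of $\E$ is an element of $\E^{\otimes n}\otimes\Omega^{n-1}$, defined $L$-invariantly. Its value at $0$ is a non-zero $n$-form on $\fg/K_0$, hence a multiple of $\mu_\varphi$. So the $L$-map
$$b\otimes b'\mapsto\Wr(b)\otimes[b']-\Wr(b')\otimes[b],\qquad b,b'\in\Lambda^n\fg,$$
vanishes at $0$, and therefore identically. In a basis of $\E$ the bracket is thus $u\Wr$. This gives (W) and, after rescaling $y$, (F).

In case (b), $\mathcal N\subset xU$. Lift $x$ to $\ker\varphi$ and put $K_1=K_0+\F x$. Let $k\in K_0$ and $c\in\Lambda^{n-2}\fg$. The class of $D_{c\wedge x}$ in $L/P$ is orthogonal to $x$, so $H_k(\cdot,D_{c\wedge x})\in\F x$ and $[c,x,k]\in K_1$. Hence the span $P_1$ of the $D_{c\wedge k}$, $k\in K_1$, preserves $K_1$ and is a subalgebra. It is killed by the non-zero form $D\mapsto\varphi(Dx)$. Therefore $L/P_1\cong\Lambda^{n-1}(\fg/K_1)$ is $1$-dimensional.

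Embed $\fg$ in the module $\E$ coinduced from the $P_1$-module $\fg/K_1$. It is free of rank $n-1$ over $\O(1)$. The last isomorphism extends to an $\O(1)$-linear $L$-isomorphism $\sigma$ from $\Lambda^{n-1}\E$ to the special derivations, with $\sigma(a)=\sigma(D_a)$ for $a\in\Lambda^{n-1}\fg$. In any basis of $\E$, let derivations act on coordinates and put
$$\{f_1,\dots,f_n\}=\sum_i(-1)^{n-i}\sigma(f_1\wedge\dots\widehat{f_i}\dots\wedge f_n)(f_i).$$
An alternating $\O(1)$-multilinear function of $n$ elements of $\E$ is zero. So this expression does not depend on the basis, and it is $L$-invariant. On $\fg$ it agrees with the bracket at $0$: we may assume that $f_n\in K_1$, and then only the last term contributes. Hence it agrees with the bracket identically.

Choose the basis $e_1,\dots,e_{n-1}$ of $\E$ inside $\fg$, and choose the variable so that $\sigma(a)=\p$ for $a=e_1\wedge\dots\wedge e_{n-1}$. Then $\E=SW^n$ and $D_a=\p$. A characteristic form vanishes on $P_1$, so it does not vanish on $D_a$. By Proposition \ref{char}(c), $\p\fg=\fg$. Since $\fg$ contains $\ker\p$ and is closed, $\fg=\E$.

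\medskip\noindent
{\bf Case 2: $\fg$ has no closed subalgebra of codimension $1$.}
Lemma \ref{planes} applies. Let $K_0=\ker\gamma\subset K$, and regard the $Q_{\alpha\beta}$ as elements of $K_0^*$. Extend $\gamma$ to $\fg$, and put $E=K_0^\perp=Z+\F\gamma$ and $\Omega=\omega\wedge\gamma$. Let $P$ be the span of the $D_{c\wedge k}$, $k\in K_0$.

We show that $PE\subset E$. The forms $B_{\alpha\beta}$ vanish on $K_0$, so $PZ\subset E$, and we get a map $t:P\to\Hom(Z,E/Z)=Z^*$. It is onto, because $t(D_{\check\beta\wedge k})=\pm Q_{\cdot\,\beta}(k)$ and $Q_{\alpha\alpha}\ne0$ for $\alpha\neq0$. By (\ref{wedge}),
$$\alpha\wedge\mu_\alpha=\pm Q_{\alpha\alpha}\wedge\Omega,$$
and by polarization $\alpha\wedge\mu_\beta+\beta\wedge\mu_\alpha$ is divisible by $\Omega$ for $\alpha,\beta\in Z$. Apply to the displayed equality an element $D\in P$ with $D\alpha\in Z$. We find that $Q_{\alpha\alpha}\wedge\omega\wedge D\gamma$ is divisible by $\Omega$, that is, $D\gamma|_{K_0}\in\F Q_{\alpha\alpha}$.

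In particular, $D\gamma|_{K_0}=0$ if $t(D)=0$. So $D\gamma|_{K_0}=\psi(t(D))$ for a linear map $\psi:Z^*\to K_0^*$ with $\psi(\alpha^\perp)\subset\F Q_{\alpha\alpha}$. Given $v\neq0$, choose $\alpha,\beta\in Z$ and $w\in Z^*$ with $v(\alpha)=w(\beta)=0$ and $v(\beta)=-w(\alpha)=1$. Then $\psi(v)$, $\psi(w)$, $\psi(v+w)$ lie on the three independent lines spanned by $Q_{\alpha\alpha}$, $Q_{\beta\beta}$, $Q_{\alpha+\beta,\alpha+\beta}$. Hence $\psi=0$, as required.

Thus $P$ is a subalgebra, and it acts on the $n$-dimensional space $U=\fg/K_0$. Since $t$ is onto, $\F\omega+P\omega=\Lambda^{n-1}E$. So all forms in $\Lambda^{n-1}E$ factor through $L$, and $L/P\cong\Lambda^{n-1}U$. We identify the last space with $U^*$ by means of $\Omega$.

For $k\in K_0$ let $H_k:U^*\to U$ be the map $b\mapsto D_bk$. For $c\in\Lambda^{n-2}U$ let $A_c:U\to U^*$ be the skew-symmetric map $x\mapsto c\wedge x$. Then $D=D_{c\wedge k}$ acts on $U$ as $-H_kA_c$, hence on $\Lambda^{n-1}U$ as $\tr_UD-A_cH_k^T$. By (\ref{R1}) it acts on $L/P$ as $-A_cH_k$. Therefore
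$$A_c(H_k^T-H_k)=(\tr_UD)\,1 .$$
For decomposable $c$ the left-hand side has rank at most $2<n$. So $\tr_UD=0$ and $H_k\in S^2U$. It follows that $\mathcal N=\{H_k\}$ satisfies the hypothesis of Lemma \ref{quadratic}.

If $0\neq\alpha\in E$ were isotropic for all $H_k$, then $\ker\alpha$ would be a subalgebra. So there is no such $\alpha$, and the lemma leaves only $\mathcal N=S^2U$. In particular, $P$ acts on $U$ through $sl(U)$, and $U\cong(L/P)^*$.

The module coinduced from $U$ is the module of $1$-forms over $\O(n)$. We obtain an embedding $x\mapsto\eta_x$ of $\fg$ into it. The $P$-map $x\mapsto d\eta_x(0)\in\Lambda^2U$ vanishes on $K_0$, because $H_k$ is symmetric. There is no non-zero $sl(U)$-map $U\to\Lambda^2U$, so this map is zero. Hence all $\eta_x$ are closed, and $\fg\subset\O(n)/\F1$.

The $P$-invariant form $\Omega$ gives an invariant $n$-vector field $\pi=u\,\p_1\wedge\dots\wedge\p_n$. The $L$-maps $a\mapsto\sigma(D_a)$ and $a\mapsto\pi(da_1,\dots,da_{n-1},\cdot)$ agree at $0$, hence identically. So the bracket is $u\Jac$ modulo constants. Since $H_k$ is the Hessian of $k$, we obtain (S). \hfill$\Box$

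\section{Classification of simple linearly compact $n$-Lie algebras over a field of odd characteristic}

In the realization (W) put $m=n-1$ and $\fh=\tilde\fg=\fg$. In the realization (S) put $m=n$, and let $\fh$ be the closure of $L\tilde\fg$, so that $\fh+\F1=\tilde\fg$. In both cases let $P=\{D\in L\mid\sigma(D)(0)=0\}$. It stabilizes a non-zero finite-dimensional subspace of $\fg^*$, and its image in $gl(L/P)$ contains $sl_m$.

\begin{lemma}\label{mult}
In cases (S) and (W), let $A=\{h\in\O(m)\mid h\fh\subset\fh\}$. Then $A=\O(m;N)$ in suitable variables, and $\fh=Ae$ for an invertible series $e$.
\end{lemma}
{\bf Proof.} The space $\Gamma=\gr\tilde\fg$ is stable under the $\p_i$ and under $sl_m$. Its graded dual $R$ is an infinite-dimensional quotient of $\F[\p_1,\dots,\p_m]$. Let $T\subset R$ consist of the elements killed by all monomials of large degree. It is finite-dimensional and $sl_m$-stable. Since $R_2$ is the irreducible symmetric square and $(R/T)_2\neq0$, we have $T_2=0$. A generic linear combination $\p$ of the $\p_i$ acts injectively on $R/T$. Hence for large $k$ the map $\p:\Gamma_{k+1}\to\Gamma_k$ is onto, and $\dim\Gamma_k\geq m(m+1)/2$.

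Let $\omega$ be a characteristic form; it factors through $L/P$. Choose $a=a_1\wedge\dots\wedge a_{n-1}$, $a_i\in\tilde\fg$, such that $D=D_a$ has a generic leading term $\p$ and $\omega(D)\neq0$.

We claim that $D\fh=\fh$. If $\fh\cong\fg$, this is Proposition \ref{char}(c). Otherwise $\fh=\tilde\fg$, and $\fh^*/\fg^*$ is the trivial $1$-dimensional module. As before, the sum of the finite-dimensional $D$-invariant subspaces of $\fh^*$ is a submodule, and it meets $\fg^*$ trivially. If it were non-zero, there would be a non-zero functional vanishing on $L\tilde\fg$, which is absurd. So the claim holds in this case as well.

For large $k$, $D$ maps the $(k+1)$-st term of the filtration of $\tilde\fg$ onto the $k$-th. Therefore the kernel of $D$ in $\tilde\fg$ has dimension at least $\dim\Gamma_k>m$. Choose $f$ in this kernel outside the span of the $a_i$ in case (W), and outside the span of $1$ and the $a_i$ in case (S).

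Write $j(f)=(f,df)$ in case (W) and $j(f)=df$ in case (S). The bracket is $u$ times the determinant of the $j(f_i)$, and the $j(a_i)$ are independent at $0$. So $Df=0$ means that $j(f)=\sum h_i\,j(a_i)$ with $h_i\in\O(m)$. By the choice of $f$, some $h_i$ is not constant. Replacing $a_i$ by $f$ in $a$, we obtain the inner derivation $h_iD$. Hence $h_i\fh=h_iD\fh\subset\fh$, and $A\neq\F$.

The closed subalgebra $A$ is stable under $\sigma(L)$, since $[D',h]=\sigma(D')(h)$. So the differentials at $0$ of its elements span a non-zero $P$-submodule of $(L/P)^*$, which must be everything. Choose variables $x_1,\dots,x_m$ in $A$. The coefficients of the $\sigma(D')$ then lie in $A$. Their values at $0$ span the tangent space, so $A$ is stable under the $\p_i$.

For $t_i\in\fh$ we have $\sigma(D_{t_1\wedge\dots\wedge t_{n-1}})(x_m)\in A$. Replace $t_i$ by $x_kt_i$ in this expression, and subtract $x_k$ times the original. The result is again in $A$, and the effect is to replace $j(t_i)$ by $t_i\,dx_k$. Doing this in $m-1$ of the arguments, with $k=1,\dots,m-1$, we get $u\,t_1\cdots t_{n-1}\in A$. The $L$-module $\fh$ contains an invertible series $e$. Thus $ue^{n-1}$ and $ue^{n-2}t$ lie in $A$ for all $t\in\fh$, and $\fh=Ae$. It remains to apply Lemma \ref{divided}. \hfill$\Box$

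\medskip\noindent
{\bf Proof of Theorem \ref{th1}(a).} We go through the realizations in Theorem \ref{real}.

In cases (S) and (W) identify $\fh$ with $A=\O(m;N)$ by means of $e$. Some height is infinite, say $N_m$. In case (W) the bracket becomes $u'\Wr$, with $u'\in A$ invertible. In case (S) it becomes $u'\det((\p_i+\theta_i)f_j)$, where $\theta_i=\p_ie/e$ lies in $A$ because $Le\subset Ae$.

Let us normalize $e$ in case (S). For $N_i<\infty$ put $\delta_i=\p_i^{p^{N_i}}$. These derivations have common kernel $A$. Since $\p_j(\delta_ie/e)=\delta_i\theta_j=0$, we have $\delta_ie=c_ie$ with $c_i\in\F$. The constants $c_i$ determine $e$ up to an invertible element of $A$. If they all vanish, we can take $e=1$, and $\fg=A/\F1$.

Otherwise $1\notin\fh$ and $\fg\cong\fh$. Choose $l$ with $c_l\neq0$ and $N_l$ minimal, and put
$$x_l'=\sum_{N_l\leq N_j<\infty}\lambda_j\,x_j^{(p^{N_j-N_l})},\qquad\lambda_j^{p^{N_l}}=c_j .$$
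The divided powers of $x_l'$ of order less than $p^{N_l}$ lie in $A$. So we can replace $x_l$ by $x'_l$ without changing $\O(m;N)$. The series $\exp x_l'=\sum_kx_l'^{(k)}$ has the same constants $c_j$ as $e$. Hence we may assume that $\theta_i=\delta_{il}$.

In all cases, finally replace $x_m$ by the series $x_m'$ with $\p_mx_m'=1/u'$ which vanishes for $x_m=0$. All its divided powers lie in $A$, because $N_m=\infty$. This makes $u'=1$, and we obtain (i), (ii) or (iii).

Now consider case (F). The operators
\begin{equation}\label{pde}
\p_y^2,\qquad\p_y\p_z,\qquad\p_z^2-\p_x\p_y
\end{equation}
kill the degree $2$ component of $\Gamma=\gr\fg$. As $\Gamma$ is stable under differentiation, they kill $\Gamma$. Their common kernel in $\O(3)$ is $F^4$. For $k\geq2$, its component of degree $k$ has the basis
$$x^{(k)},\qquad x^{(k-1)}z,\qquad x^{(k-1)}y+x^{(k-2)}z^{(2)}.$$
Differentiating non-zero elements of $\Gamma$ of large degree, we get $x^{(k)}\in\Gamma$ for all $k$. The Wronskian with $1$, $y$, $xy+z^{(2)}$ is the operator $\pm(z\p_x-y\p_z)$. Applied to $x^{(k)}$ once and twice, it gives the other two basis elements up to sign. So $\Gamma=\gr F^4$.

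Rescaling all three variables by the same factor, we may assume that $u(0)=1$. Choose $e,\tilde y,\tilde z\in\fg$ with leading terms $1,y,z$. Since $\p_x$ maps $\Gamma_{k+1}$ onto $\Gamma_k$ for all $k$, there is $\tilde x\in\fg$ with leading term $x$ and $[e,\tilde x,\tilde y,\tilde z]=e$. Divide all elements of $\fg$ by $e$, and take $\tilde x/e,\tilde y/e,\tilde z/e$ as new variables. Now the bracket is $\Wr$, and $1,x,y,z\in\fg$. So $\fg$ is stable under $\p_x,\p_y,\p_z$.

Consequently $\fg$ is the common kernel of an ideal of $\F[\p_x,\p_y,\p_z]$, whose top degree terms form the annihilator of $\Gamma$. This ideal contains the operators (\ref{pde}) plus terms of lower degree. The lower terms are zero, because $1,x,y,z\in\fg$. Hence $\fg\subset F^4$, and equality holds since the two have the same $\gr$. \hfill$\Box$

\medskip
In order to distinguish the algebras we compute the forms $B_{\alpha\beta}$.

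\begin{lemma}\label{Blist}
Let $\omega$ be a characteristic form of one of the algebras (i)--(v). Then all $B_{\alpha\beta}$ are divisible by one linear form. The dimension of their span is $\binom n2$ in cases (i) and (ii), $\binom{n-1}2$ in case (iii), $0$ in case (iv), and $1$ in case (v).
\end{lemma}
{\bf Proof.} By Proposition \ref{char}(a), $\omega(D)$ is the value of a cotangent vector $x$ on $\sigma(D)(0)$. In case (iv), $K$ consists of the series vanishing at $0$, and $B=0$. In the other cases $K=\F x+K_0$, in the notation of the proof of Theorem \ref{real}. A bracket with two factors in $K_0$ lies in $K_0$. So $B_{\alpha\beta}=\pm\gamma\wedge H(\alpha,\beta)$, where $\gamma\in K^*$ has kernel $K_0$. The span of these forms is therefore dual to the image of $\mathcal N$ in $S^2(U/\F x)$. This settles (i)--(iii).

In case (v) the inner derivations $\p_y$ and $\p_z$ are nilpotent. By Proposition \ref{char}(c), the cotangent vector is a multiple of the variable $x$. So the image of $\mathcal N$ is $\F z^2$. \hfill$\Box$

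\medskip\noindent
{\bf Proof of Theorem \ref{th1}(b).} The Filippov-Jacobi identity for (i), (iii) and (iv) is a formal consequence of the Leibniz rule, valid over the integers, see \cite{F}, \cite{D1}, \cite{CK}. The algebra (ii) is the subalgebra $\O(n;N)\exp x_l$ of $\O(n)$ with the bracket $\exp((1-n)x_l)\Jac$. This bracket becomes $\Jac$ after a change of variables.

For (v) we check that $F^4$ is closed under $\Wr$. Collect the coefficients of four elements into columns $a,b,c\in\O(1)^4$. After column operations their Wronskian is
$$\det\big(a-z^{(2)}c',\ \ a'+zb'+yc'+z^{(2)}c'',\ \ c,\ \ b+zc'\big).$$
Since $z\,z^{(2)}=z^{(2)}z^{(2)}=0$, this is a combination of $1,z,y,z^{(2)}$ with coefficients in $\O(1)$. The coefficient of $y$ is $C=\det(a,c',c,b)$. The coefficient of $z^{(2)}$ is
$$\det(a',c',c,b)+\det(a,c'',c,b)-2\det(a,c',c,b'),$$
which equals $C'$ because $p=3$.

Let $I\neq0$ be a closed ideal of one of our algebras. Then $\gr I$ is an ideal of the associated graded algebra, and it is stable under all $\p_i$. Number the variables so that the last one has infinite height. In cases (iii) and (v) we get $1\in\gr I$. The Wronskian with $1$ and all variables but the last is a surjective operator, so $I$ is everything. In case (iv), $\gr I$ contains a non-zero constant vector, and the bracket with a basis of constant vectors is again surjective.

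In cases (i) and (ii), suppose that $\gr I$ contains a non-constant element. Then it contains all linear forms, and $\Jac(x_1,\dots,x_{n-1},\cdot)=\p_n$ is surjective. The only other possibility is $I=\F e$ in case (ii), with $e$ invertible. Then $L$ acts on $e$ by a character which vanishes on $P$. As $P$ acts on $L/P$ through $sl_n$, this character is zero. Hence $(\p_l+1)e=0$, which contradicts $(\p_l+1)^{p^{N_l}}=1$. So all our algebras are simple.

By Lemma \ref{Blist}, an isomorphism can only relate two algebras from (i) and (ii), or two algebras from (iii). In the first situation $K_0$ is the kernel of the common divisor of the $B_{\alpha\beta}$. In the second, $\F\varphi=\{\alpha\in Z\mid B_{\alpha\beta}=0\text{ for all }\beta\}$. So $P$ is intrinsically defined. Hence so are the realization in Theorem \ref{real}, the space $\fh$, and the filtered algebra $A=\O(m;N)$ of Lemma \ref{mult}.

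The Hilbert series of $\gr A$ determines $N$ up to order. Cases (i) and (ii) are distinguished by whether $1\in\fh$. In case (ii), let the special derivations $X$ of $A$ act on $\fh$. Then $N_l$ is the least $k$ such that the identity operator lies in the $A$-span of the $X^{p^j}$, $j\leq k$. So $N_l$ is an invariant as well. \hfill$\Box$

\section*{Appendix A}

The verifications of the Filippov-Jacobi identity for the two exceptional algebras used only the Leibniz rule. They therefore give the following $n$-Lie algebras for any commutative associative unital algebra $A$ over a field of characteristic $3$.

\medskip\noindent
{\bf Example 1.} Let $a\mapsto a'$ be a derivation of $A$. The elements $a+bz+cy+\frac12c'z^2$ of $A[y,z]/(z^3)$, with the bracket $\Wr$, form a $4$-Lie algebra $F^4(A)$.

\medskip\noindent
{\bf Example 2.} Let $\p_1,\p_2,\p_3$ be commuting derivations of $A$. The space $A\oplus\{u\in A^3\mid\dv u=0\}$, with the bracket of Theorem \ref{th2}, is a $3$-Lie algebra $Y^3(A)$.

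\medskip
For $A=\O(1;N)$ and $A=\O(3;N)$ with finite $N$ these algebras are finite-dimensional.

The hypothesis $(n,p)\neq(3,3)$ was used only once, in Lemma \ref{planes}, to rule out the case where $\eta$ and $\eta'$ are independent modulo $\theta,\theta'$. It remains an open problem to describe the algebras for which this case occurs. In particular, is every infinite-dimensional simple linearly compact $3$-Lie algebra in characteristic $3$, not listed in Theorem \ref{th1}, isomorphic to the derived algebra of some $Y^3(\O(3;N))$?

\begin{thebibliography}{CCOT}
\bibitem[AG]{AG} D.~Alekseevsky, P.~Guha, On decomposability of Nambu-Poisson tensor, Acta Math. Univ. Comenian. 65 (1996).
\bibitem[BW]{BW} R.~Bai, Y.~Wu, Constructing 3-Lie algebras, arXiv:1306.1994.
\bibitem[B]{B} R.~J.~Blattner, Induced and produced representations of Lie algebras, Trans. Amer. Math. Soc. 144 (1969).
\bibitem[CCOT]{CCOT} L.~M.~Camacho, X.~Cao, B.~A.~Omirov, Y.~Tan, Embeddings of simple $n$-Lie algebras into derived central quotients of Cantarini--Kac algebras of type $S$, arXiv:2612.03345.
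\bibitem[CK]{CK} N.~Cantarini, V.~G.~Kac, Classification of simple linearly compact $n$-Lie superalgebras, Comm. Math. Phys. 298 (2010), 833--853.
\bibitem[COT]{COT} X.~Cao, B.~A.~Omirov, Y.~Tan, The Pozhidaev and Cantarini--Kac constructions of simple $n$-Lie algebras: distinctions and realizations, arXiv:2609.07569.
\bibitem[D1]{D1} A.~S.~Dzhumadil'daev, Identities and derivations for Jacobian algebras, Contemp. Math. 315 (2002), 245--278.
\bibitem[D2]{D2} A.~S.~Dzhumadil'daev, Wronskians as $n$-Lie multiplications, arXiv:math/0202043.
\bibitem[F]{F} V.~T.~Filippov, $n$-Lie algebras, Siberian Math. J. 26 (1985), 879--891.
\bibitem[Fr]{Fr} M.~Frank, A new simple Lie algebra of characteristic three, Proc. Amer. Math. Soc. 38 (1973).
\bibitem[G]{G} P.~Gautheron, Some remarks concerning Nambu mechanics, Lett. Math. Phys. 37 (1996).
\bibitem[GS]{GS} V.~Guillemin, S.~Sternberg, An algebraic model of transitive differential geometry, Bull. Amer. Math. Soc. 70 (1964).
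\bibitem[L]{L} W.~X.~Ling, On the structure of $n$-Lie algebras, Ph.D. thesis, Siegen, 1993.
\bibitem[M]{M} F.~Mashurov, Simple $n$-Lie Poisson algebras, arXiv:2602.05860.
\bibitem[P1]{P1} A.~P.~Pozhidaev, Simple $n$-Lie algebras, Algebra and Logic 38 (1999), 181--192.
\bibitem[P2]{P2} A.~P.~Pozhidaev, Two classes of central simple $n$-Lie algebras, Siberian Math. J. 40 (1999), 1112--1118.
\bibitem[Sk]{Sk} S.~M.~Skryabin, New series of simple Lie algebras of characteristic 3, Mat. Sbornik 183 (1992).
\bibitem[St]{St} H.~Strade, Simple Lie algebras over fields of positive characteristic, I. Structure theory, de Gruyter, Berlin, 2004.
\bibitem[W]{W} R.~L.~Wilson, Classification of generalized Witt algebras over algebraically closed fields, Trans. Amer. Math. Soc. 153 (1971).
\end{thebibliography}

\end{document}
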